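\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ot}{\tilde O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\rem}{\mathbin{\mathrm{rem}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\begin{document}

\title{Factorisation in $\K[[X_1,\ldots,X_n]]$ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
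\maketitle

\begin{abstract}
We factor a polynomial of degree $d$ in the ring $\K[[X_1,\ldots,X_n]]$, over a perfect field of any characteristic, by a randomised reduction to one factorisation in $\K[[x]][y]$. The reduction takes time polynomial in both $n$ and $d$. It rests on a new precision bound: the formal factorisation of a square-free polynomial is determined at order $4d^3$, whatever the number of variables. This bound is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

The irreducible factors of a polynomial in a power series ring are the analytic branches of a hypersurface at a point. For plane curves, Poteaux and Weimann \cite{PW19} test irreducibility in quasi-linear time. This paper treats the complete factorisation problem in any dimension. Let $\K$ be a perfect field of characteristic $p\ge0$, let $X=(X_1,\ldots,X_n)$, and let $F\in\K[X]$ have degree $d\ge2$. The \emph{formal factorisation} of $F$ is
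\[
F=\varepsilon\,G_1^{e_1}\cdots G_t^{e_t},
\]
where $\varepsilon\in\K[[X]]$ is a unit and the $G_i\in\K[[X]]$ are irreducible and pairwise non-associate. We write $\m$ for the maximal ideal of a power series ring and $\ord$ for the $\m$-adic order. We let $p_i$ be the largest power of $p$ dividing $e_i$, with $p_i=1$ if $p=0$.

\begin{thm}\label{thm:main}
Assume that $\K$ has at least $16d^4$ elements. There is a randomised algorithm, with error probability at most $1/4$, which does the following.
\begin{enumerate}
\item It computes $t$, the multiplicities $e_i$ and the orders $\ord G_i$. It uses $O(d^3)$ evaluations of $F$, $O(nd^3+d^{11})$ operations over $\K$, and one factorisation in $\K[[x]][y]$ of a monic polynomial of total degree $d$.
\item Given an arithmetic circuit of size $\ell$ for $F$ and a precision $\sigma$, it computes circuits for the truncations $G_i^{p_i}\bmod\m^\sigma$ in $(\ell+n)(d\sigma)^{O(1)}$ further operations.
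\end{enumerate}
\end{thm}

Over $\Q$ and over finite fields, this gives polynomial time in the bit model. Small fields are allowed too; see Section~\ref{ssec:comments}. To our knowledge, no bound polynomial in both $n$ and $d$ was known in any characteristic, even for deciding irreducibility. We have not tried to optimise the exponent $11$.

The main obstacle is to know at which order a factorisation that seems to exist really does. Our second result answers this question.

\begin{thm}\label{thm:det}
Let $F$ be square-free and let $N\ge4d^3$. If $F\equiv UV\bmod\m^N$ with $U,V\in\K[[X]]$, then $F=U'V'$ with $U'\equiv U$ and $V'\equiv V$ modulo $\m^{N-d^2}$. In particular, if $F$ is irreducible in $\K[[X]]$, so is every series congruent to $F$ modulo $\m^{4d^3}$.

For every $n\ge3$ and every even $d\ge4$, the last statement is false with $d^3/4$ in place of $4d^3$.
\end{thm}

No assumption is made on the singular locus of $F$. The third result is an effective local Bertini theorem.

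\begin{thm}\label{thm:bertini}
Let $\Sc\subset\K$ be finite, and draw $\alpha,\beta,\gamma\in\Sc^n$ uniformly and independently. With probability at least $1-4d^4/|\Sc|$, the series $G_i(x\alpha+y\beta+z\gamma)$ are irreducible and pairwise non-associate in $\K[[x,y,z]]$.
\end{thm}

Two variables would not be enough, as the cone $X_1X_2-X_3^2$ shows.

\paragraph{Main ideas.}
We factor a plane section of $F$ in $\K[[x]][y]$, and lift its factors in the remaining variables $z$ over the field $\K((x))$. The true factors are the products of lifted factors that have no pole at $x=0$. Logarithmic derivatives make this condition linear. The problem is to bound the order in $z$ at which the first pole appears.

For this we resolve a surface section. A product that stays pole-free for a long time splits the resolution graph into regions, and $\partial_yF$ must vanish to high order on the curves that separate them. These curves include branching vertices of the graph. The adjunction formula bounds the order of vanishing at such vertices by $2d^3$. Only intersection theory on a surface is used, so wild ramification causes no difficulty.

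\paragraph{Related results.}
Factorisation in $\K[[x]][y]$ takes polynomial time over $\Q$ \cite{Ch89} and over finite fields \cite{BNS13}. Fast algorithms, building on Abhyankar's criterion \cite{Ab89}, are given in \cite{PW19,PW22,HL}. In more variables, there are irreducibility criteria for quasi-ordinary polynomials \cite{As12} and for special Newton polyhedra \cite{RS17}. Sasaki and Inaba \cite{SI00} and Iwami \cite{Iw03} compute analytic factors by combining extended Hensel factors so as to cancel denominators, and we use the same principle. The closest work is that of Chistov \cite{Ch22,Ch23}, who gives algorithms with explicit complexity bounds for factoring in $\K[[X]]$ in characteristic zero. Any method that handles the dense expansion of $F$ needs $\binom{n+d}{n}$ operations, which is exponential when $n$ and $d$ grow together.

For factorisation in $\K[X]$, polynomial bounds for circuits and black boxes are due to Kaltofen \cite{Ka89} and to Kaltofen and Trager \cite{KT90}. Theorem~\ref{thm:main} extends their results, since the irreducible factors of a homogeneous polynomial are the initial forms of its formal factors. The exponent $p_i$ already occurs in \cite{Ka89}. Linear recombination by logarithmic derivatives comes from global factorisation \cite{BHKS09,Le06}, where the precision is controlled by the degrees of the factors. Formal factors have no such degree bound.

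The existence of some order that determines irreducibility follows from strong Artin approximation; see \cite{Ro06,Ro18}. Qualitative local Bertini theorems are due to Chow \cite{Ch58} and Flenner \cite{Fl77}. Two ingredients of Section~\ref{sec:graph} have well-known counterparts over $\mathbb C$: the weighted sum of valences in A'Campo's formula \cite{AC75}, and the growth of Hironaka quotients along a resolution graph \cite{MM20}.

\paragraph{Organisation.}
Section~\ref{sec:recomb} states the recombination theorem and reduces it to a proposition on surfaces, which is proved in Section~\ref{sec:graph}. Sections~\ref{sec:bertini}, \ref{sec:comp} and \ref{sec:det} prove Theorems~\ref{thm:bertini}, \ref{thm:main} and \ref{thm:det} respectively.

\section{Recombination along a plane section}\label{sec:recomb}

In this section $\K$ may be any field. Let $z=(z_1,\ldots,z_s)$, and consider the rings
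\[
\A=\K[[x,z]]\ \subset\ \B=\K((x))[[z]].
\]
An element of $\B[y]$ is \emph{pole-free} if it lies in $\A[y]$. The $x$-adic valuation is written $\val$.

\subsection{Prepared polynomials}

\begin{dfn}
A polynomial $F\in\K[x,y,z]$ of total degree at most $d$ is \emph{prepared} if it is monic in $y$ and $f:=F(x,y,0)$ is separable over $\K(x)$. We then put $w:=\partial_yF$ and $\delta:=\val\Disc_y f$, so that $\delta\le d(d-1)$.
\end{dfn}

Let $F$ be prepared. Fix a factorisation $f=f_1\cdots f_r$ into monic polynomials of $\K[[x]][y]$, not necessarily irreducible. By Hensel's lemma, it lifts uniquely to a factorisation $F=F_1\cdots F_r$ into monic, pairwise comaximal polynomials of $\B[y]$. A set $J\subset\{1,\ldots,r\}$ is \emph{admissible} if $F_J:=\prod_{j\in J}F_j$ is pole-free.

\begin{lem}\label{lem:classes}
Suppose that the $f_j$ are irreducible. The monic irreducible factors of $F$ in $\A[y]$ are the $F_J$, where $J$ runs over the blocks of a partition of $\{1,\ldots,r\}$. We call these blocks the \emph{classes}. Admissible sets are the unions of classes.

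For a class $J$, either all $f_j$ with $j\in J$ vanish at the origin and $F_J$ is a Weierstrass polynomial, or none does and $F_J$ is a unit of $\K[[x,y,z]]$. The Weierstrass polynomials so obtained are the irreducible factors of $F$ in $\K[[x,y,z]]$, and they are pairwise non-associate.
\end{lem}

\begin{proof}
A monic factor of $F$ in $\A[y]$ reduces modulo $z$ to a product of some $f_j$. By uniqueness of the lifting, it is the corresponding $F_J$. The first part follows, since $\A[y]$ is factorial. By Hensel's lemma in $\A$, an irreducible factor reduces modulo $(x,z)$ to a power of one irreducible polynomial of $\K[y]$. The second part now follows from Weierstrass preparation.
\end{proof}

\subsection{Main result}

For $\mu\in\K^r$, define
\begin{equation}\label{eq:Hmu}
H_\mu:=\sum_{j=1}^r\mu_j\,\frac{F}{F_j}\,\partial_yF_j\in\B[y].
\end{equation}
Note that $H_\mu\equiv\mu_jw\bmod F_j$ for every $j$.

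\begin{thm}\label{thm:recomb}
Let $F$ be prepared, $N\ge4d^3$ and $\mu\in\K^r$. The following are equivalent:
\begin{enumerate}
\item[(i)] the terms of $H_\mu$ of degree less than $N$ in $z$ are pole-free;
\item[(ii)] $H_\mu$ is pole-free;
\item[(iii)] for every $c\in\K$, the set $\{j:\mu_j=c\}$ is admissible.
\end{enumerate}
\end{thm}

Condition (i) is a finite linear system. When the $f_j$ are irreducible, the indicator vectors of the classes are therefore a basis of its solutions. This gives an irreducibility criterion in any dimension: $F$ is irreducible in $\A[y]$ if and only if the solution space has dimension one.

\begin{xmp}
Let $p\ne2$ and $F=y^2-x^2-z^2$, so that $f=(y-x)(y+x)$. We find
\[
H_\mu=(\mu_1+\mu_2)\,y+(\mu_1-\mu_2)\Bigl(x+\frac{z^2}{2x}+\cdots\Bigr).
\]
The pole forces $\mu_1=\mu_2$, so $F$ is formally irreducible. The polynomial $y^2-x^2(1+z)$ has the same plane section, but no pole ever appears and it has two formal factors.
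\end{xmp}

\subsection{Reduction to a statement on surfaces}

Suppose that $\K$ is algebraically closed and $s=1$. Let $P$ be an irreducible Weierstrass factor of $F$. A \emph{branch} of $P$ is a primitive parametrisation $\varphi=(x(\tau),y(\tau),0)$ of an irreducible factor $g$ of $P(x,y,0)$. For $H\in\K[[x,y,z]]$, let $\nu_\varphi(H)$ be the order in $\tau$ of $H\circ\varphi$. We have
\begin{equation}\label{eq:nuw}
\nu_\varphi(w)=\val\Res_y(g,\partial_yf)\le\delta .
\end{equation}

\begin{dfn}
Fix $H\in\K[[x,y,z]]$. A branch $\varphi$ has \emph{colour} $c\in\K$ if $\nu_\varphi(H-cw)>\nu_\varphi(w)$.
\end{dfn}

A branch has at most one colour. The next proposition is the core of the paper.

\begin{prop}\label{prop:key}
Let $c_1,\ldots,c_k\in\K$ be distinct, each being the colour of some branch of $P$. If
\begin{equation}\label{eq:key}
\prod_{i=1}^k(H-c_iw)\in(P)+\m^N\qquad\text{with }N>4d(d-1)^2,
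\end{equation}
then $k=1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:recomb}, assuming Proposition~\ref{prop:key}]
Write $J_c=\{j:\mu_j=c\}$. We have $H_\mu=\sum_cc\,(F/F_{J_c})\,\partial_yF_{J_c}$, so (iii) implies (ii). Clearly (ii) implies (i).

Assume (ii). As $w$ is invertible modulo $F$ in $\B[y]$, the polynomial $F_{J_c}$ is the monic gcd of $F$ and $H_\mu-cw$ over the fraction field of $\B$. Its coefficients thus lie in the fraction field of $\A$. They lie in $\A$, because $\A$ is normal and $F$ is monic. This proves (iii).

It remains to show that (i) implies (ii). Replace $\K$ by its algebraic closure and the $f_j$ by their irreducible factors, repeating the entries of $\mu$ accordingly. This does not change $H_\mu$.

For $\gamma\in\K^s$ and a single variable $z$, the polynomial $F(x,y,\gamma z)$ is prepared with the same $f$. Its lifted factors and its $H_\mu$ are obtained by the same substitution. Each coefficient of $H_\mu(x,y,\gamma z)$ is a polynomial in $\gamma$. Since $\K$ is infinite, $H_\mu$ is pole-free as soon as all these specialisations are. We may thus assume $s=1$.

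Let $J$ be a class and $P=F_J$. After a translation of $y$, we may assume that $P$ is Weierstrass. Let $c_1,\ldots,c_k$ be the values of $\mu$ on $J$, and let $H\in\A[y]$ be the truncation of $H_\mu$ modulo $z^N$. The $F_j$ being comaximal, $P$ divides $\prod_i(H_\mu-c_iw)$ in $\B[y]$. So the remainder of $\prod_i(H-c_iw)$ by $P$ lies in $\A[y]\cap z^N\B[y]=z^N\A[y]$. This gives \eqref{eq:key}. Moreover $H-\mu_jw$ vanishes on the branch defined by $f_j$, which therefore has colour $\mu_j$. Hence $k=1$. So $\mu$ is constant on every class, and (iii) and (ii) hold.
\end{proof}

\section{Colours on a resolution graph. Proof of Proposition~\ref{prop:key}}\label{sec:graph}

We keep the notation of the proposition and suppose that $k\ge2$. Note that $k\le d$. Truncating $H$ modulo $\m^N$ preserves \eqref{eq:key}, and it preserves the colours by \eqref{eq:nuw}. So we assume that $H$ is a polynomial.

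\subsection{The graph}

Let $S\subset\mathbb P^3$ be the closure of the irreducible component of $\{F=0\}$ whose equation is divisible by $P$. Let $d_0\le d$ be its degree. As $F$ is prepared, neither $z$ nor $w$ vanishes identically on $S$.

Let $\pi:Y\to S$ be a birational morphism from a smooth projective surface, and let $L$ be the pull-back of the class of a plane. Denote by $Z$ the pull-back of the plane $z=0$, and by $W$ that of the surface $w=0$, homogenised in degree $d-1$. These are effective divisors, and
\[
Z\sim L,\qquad W\sim(d-1)L,\qquad L^2=d_0 .
\]
By resolution of singularities of surfaces \cite{Li78} and further blow-ups, we may assume that $\m\Oc_Y$ is invertible and that the support of $W+Z$ has simple normal crossings. A curve $C\subset Y$ is \emph{contracted} if $L\cdot C=0$. By the Hodge index theorem, a non-zero effective divisor with contracted components has negative self-intersection.

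The map $\pi$ factors through the normalisation of $S$, with connected fibres by Zariski's main theorem. Normalisation commutes with completion, so the points of the normalisation above the origin correspond to the formal irreducible factors of the equation of $S$. Let $\Ec\subset Y$ be the fibre over the point given by $P$. It is a connected curve contained in $Z$, and $P$ maps to zero in $\widehat\Oc_{Y,\xi}$ for all $\xi\in\Ec$.

Let $\Gamma$ be the dual graph of $\Ec$. Its vertices are the components $E$ of $\Ec$ and its edges are their intersection points. We attach an \emph{arrow} to $E$ for each point where $E$ meets a non-contracted component of $W+Z$. Let $a_E\ge0$ and $b_E\ge1$ be the orders of $w$ and of $\m\Oc_Y$ along $E$.

\begin{dfn}
The vertex $E$ is \emph{low} if $k\,a_E<N\,b_E$, and \emph{high} otherwise. A \emph{low} (resp.\ \emph{high}) \emph{region} is a connected component of the subgraph induced on the low (resp.\ high) vertices.
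\end{dfn}

\subsection{Low and high regions}

\begin{lem}\label{lem:low}
There are at least $k$ low regions that carry an arrow.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of points of $\Ec$ that lie on no high curve and on no non-contracted component of $W$. Let $\xi\in\Omega$, and let $u_E$ be local equations of the curves $E\subset\Ec$ through $\xi$. Up to units, $w=\prod u_E^{a_E}$, and $\m\Oc_{Y,\xi}$ is generated by $\prod u_E^{b_E}$. These curves are low, so $\m^N\Oc_{Y,\xi}\subset w^k\m_\xi$.

By \eqref{eq:key} and faithful flatness of completion, the rational function $h=H/w$ satisfies $\prod_i(h-c_i)\in\m_\xi$. As $\Oc_{Y,\xi}$ is normal, $h$ is regular at $\xi$, and $h(\xi)\in\{c_1,\ldots,c_k\}$. A regular function with finitely many values is locally constant. Hence $h$ is constant on the part of $\Omega$ covered by any one low region.

Now let $\varphi$ be a branch of $P$. It parametrises a curve of $S\cap\{z=0\}$ along which $S$ is generically smooth, since $w\circ\varphi\ne0$. So $\varphi$ lifts to an arc of $Y$ lying on a non-contracted component $C$ of $Z$, and $C$ is not a component of $W$. The centre $\xi$ of this arc lies on $\Ec$. Otherwise a second formal factor of $F$ would vanish on $\varphi$, and so would $w$.

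By normal crossings, the only components of $W+Z$ through $\xi$ are $C$ and one curve $E\subset\Ec$. Thus $\xi$ is an arrow of $E$, and $a_E\le\nu_\varphi(w)$. By \eqref{eq:nuw},
\[
k\,a_E\le d^2(d-1)\le4d(d-1)^2<N .
\]
So $E$ is low and $\xi\in\Omega$. If $\varphi$ has colour $c$, then $h(\xi)=c$. Branches of different colours therefore give arrows in different low regions.
\end{proof}

\begin{lem}\label{lem:high}
Every high region carries an arrow.
\end{lem}

\begin{proof}
Let $W_1$ be the non-contracted part of $W$. Put $W_0=\sum a_EE$ and $M=\sum b_EE$, the sums being over the components of $\Ec$. For such a component $E$, we have $W\cdot E=0$, hence $W_0\cdot E=-W_1\cdot E$. We also have $M\cdot E\le0$, because $x,y,z$ generate $\Oc_Y(-M)$ near $\Ec$.

Choose a rational $\theta>0$ slightly smaller than $N/k$. Then $T=W_0-\theta M$ has positive coefficients on the high curves and negative coefficients on the low ones. Let $T_\Sigma$ be the part of $T$ supported on a high region $\Sigma$. The neighbours of $\Sigma$ are low, so
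\[
0>T_\Sigma^2\ \ge\ T\cdot T_\Sigma\ =\ -W_1\cdot T_\Sigma-\theta\,M\cdot T_\Sigma\ \ge\ -W_1\cdot T_\Sigma .
\]
Thus $W_1$ meets a curve of $\Sigma$.
\end{proof}

\subsection{Two bounds for a weighted sum}

Remove from $\Gamma$ a vertex that has no arrow and exactly one edge, and repeat as long as possible. The resulting graph $\Gamma'$ is connected and carries all the arrows. Let $\kappa_E$ be the number of edges and arrows of $\Gamma'$ at $E$. There are at least two arrows by Lemma~\ref{lem:low}, so $\kappa_E\ge2$ for all $E\in\Gamma'$. We set
\[
\chi:=\sum_{E\in\Gamma'}a_E\,(\kappa_E-2).
\]

\begin{lem}\label{lem:lower}
We have $\chi\ge N/2$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a high region and $\Sigma'=\Sigma\cap\Gamma'$. By Lemma~\ref{lem:high}, $\Sigma'$ is non-empty and carries an arrow. It is connected, since we only removed leaves, so it contains at least $|\Sigma'|-1$ edges. If $j_\Sigma$ edges of $\Gamma'$ join $\Sigma'$ to low vertices, then
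\[
\sum_{E\in\Sigma'}(\kappa_E-2)\ \ge\ 2(|\Sigma'|-1)+j_\Sigma+1-2|\Sigma'|\ =\ j_\Sigma-1 .
\]
Collapse each $\Sigma'$, and each connected component of the low part of $\Gamma'$, to a point. We get a connected graph with $\sum j_\Sigma$ edges. It has one vertex for each $\Sigma$, and at least $k$ other vertices by Lemma~\ref{lem:low}. Hence $\sum_\Sigma(j_\Sigma-1)\ge k-1$.

All terms of $\chi$ are non-negative, and $a_E\ge N/k$ when $E$ is high. Therefore $\chi\ge(k-1)N/k\ge N/2$.
\end{proof}

\begin{lem}\label{lem:upper}
We have $\chi\le2d(d-1)^2$.
\end{lem}

\begin{proof}
Let $D$ be the reduced divisor formed by the curves of $\Gamma'$ and all non-contracted components of $W+Z$. As long as there is a contracted $(-1)$-curve disjoint from $D$, blow it down, using Castelnuovo's criterion. The morphism to $S$ descends, and nothing changes near $D$. We keep the names $Y,L,W,Z,D$ on the resulting smooth surface, and put
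\[
\Lambda:=K_Y+D+2L .
\]
Let $C$ be a component of $W$. We apply the adjunction formula $(K_Y+C)\cdot C=2p_a(C)-2\ge-2$ in three cases.
\begin{itemize}
\item If $C\in\Gamma'$, then $\Lambda\cdot C\ge-2+(D-C)\cdot C=\kappa_C-2$.
\item If $C$ is not contracted, then $C\subset D$ and $\Lambda\cdot C\ge-2+2L\cdot C\ge0$.
\item Otherwise $C$ is contracted and $C\not\subset D$. As $C^2<0$, we have $K_Y\cdot C\ge-1$. Equality holds only for a $(-1)$-curve, which then meets $D$. So $\Lambda\cdot C\ge0$.
\end{itemize}
Summing with the multiplicities of $W$ gives
\[
\chi\le\Lambda\cdot W=(d-1)\,\Lambda\cdot L .
\]
By Bertini's theorem, a general plane section of $S$ is an integral plane curve of degree $d_0$. Its pull-back to $Y$ is an integral curve, finite and birational over it, so its arithmetic genus is no larger. This means that $(K_Y+L)\cdot L\le d_0(d_0-3)$. Moreover $D\cdot L\le(W+Z)\cdot L=d\,d_0$. Hence
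\[
\Lambda\cdot L\le d_0(d_0-3)+d_0+d\,d_0\le2d(d-1).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:lower} and \ref{lem:upper} give $N\le4d(d-1)^2$, contrary to \eqref{eq:key}. This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:recomb}.\hfill$\square$

\section{From $n$ variables to three. Proof of Theorem~\ref{thm:bertini}}\label{sec:bertini}

We return to the notation of the introduction. Let $Q$ be the product of the distinct irreducible factors of $F$ in $\K[X]$. Take $z=(z_1,\ldots,z_n)$, and for $\alpha,\beta\in\K^n$ and $G\in\K[[X]]$ put
\[
\tilde G:=G(z+x\alpha+y\beta)\in\K[[x,y,z]].
\]
Up to a linear change of coordinates, this only adjoins two variables. So the $\tilde G_i$ are the irreducible factors of $\tilde F$, and setting $x=y=0$ recovers the $G_i$.

\begin{lem}\label{lem:prepare}
There is a non-zero polynomial $\Delta(\alpha,\beta)$ of degree at most $2d^2$ with the following property. If $\Delta(\alpha,\beta)\ne0$, then up to constant factors $\tilde F$ is monic in $y$ and $\tilde Q$ is prepared. Moreover $\tilde Q(1,y,0)$ is separable, and $\tilde F(0,y,0)$ has order $\ord F$.
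\end{lem}

\begin{proof}
Let $R(\alpha,\beta)$ be the resultant of $Q(\alpha+y\beta)$ and its $y$-derivative, taken in degrees $\deg Q$ and $\deg Q-1$. It has degree at most $d(2d-1)$. It is non-zero exactly when the line $\alpha+y\beta$ meets $\{Q=0\}$ in $\deg Q$ distinct points. This holds for a general line, because $\K$ is perfect and so $Q$ stays square-free over $\overline\K$. If $R(\alpha,\beta)\neq0$, the top-degree forms of $Q$ and $F$ do not vanish at $\beta$. We take for $\Delta$ the product of $R$ and the initial form of $F$ evaluated at $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bertini}]
Fix $\alpha,\beta$ with $\Delta(\alpha,\beta)\ne0$. We apply Section~\ref{sec:recomb} to $\tilde Q$, with the $f_j$ irreducible and $N=4d^3$. Let $t'$ be the number of classes.

Form a matrix $\mathcal M(z)$ with $r$ columns, and with rows indexed by the triples $(i,i',l)$ such that $i>0$ and $l<N$. Its entry in column $j$ is the homogeneous part of degree $l$ in $z$ of the coefficient of $x^{-i}y^{i'}$ in the $j$-th summand of \eqref{eq:Hmu}, without the factor $\mu_j$. Only finitely many rows are non-zero.

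For any extension $\mathbb L$ of $\K$ and any $\gamma\in\mathbb L^n$, the equation $\mathcal M(\gamma)\mu=0$ is condition (i) for the trivariate polynomial $\tilde Q(x,y,\gamma z)$. By Theorem~\ref{thm:recomb}, its solutions are spanned by vectors with entries in $\{0,1\}$.

Take for $\gamma$ a vector of indeterminates. A vector of $\{0,1\}^r$ in the kernel then satisfies (i) for $\tilde Q$ itself, so it is constant on the classes. Conversely, the indicator vectors of the classes lie in the kernel. Hence $\mathcal M(z)$ has rank $r-t'$. It has a non-zero minor of that size, of degree at most $(d-1)(N-1)$.

If $\gamma\in\K^n$ is not a zero of this minor, then $\tilde Q(x,y,\gamma z)$ has at most $t'$ classes. So it has the same classes as $\tilde Q$, and Lemma~\ref{lem:classes} gives the conclusion of the theorem. By the Schwartz--Zippel lemma, the probability of a bad choice is at most
\[
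\frac{2d^2+(d-1)(4d^3-1)}{|\Sc|}\le\frac{4d^4}{|\Sc|}.\qedhere
\]
\end{proof}

\section{Complexity. Proof of Theorem~\ref{thm:main}}\label{sec:comp}

\subsection{Complexity model}

An operation over $\K$ is an arithmetic operation, a zero test, a random draw from a fixed set $\Sc$ of $16d^4$ elements, or a $p$-th root extraction. The notation $\Ot$ omits logarithmic factors. A factorisation in $\K[[x]][y]$ returns the monic irreducible factors to a requested precision, with their multiplicities. We need precision $O(d^5)$ for the first part of Theorem~\ref{thm:main}, and $(d\sigma)^{O(1)}$ for the second. See \cite{GG13} for the standard subroutines.

\subsection{Truncation bounds}

Let $T\in\K[x,y,z]$ be monic in $y$. Suppose that $T(x,y,0)=uv$, with $u,v\in\K[[x]][y]$ monic and $\rho:=\val\Res_y(u,v)$ finite. Let $T=UV$ be the Hensel lifting in $\B[y]$. Cramer's rule gives $a,b\in\K[[x]][y]$ with $au+bv=x^\rho$. An upper index $(l)$ denotes the homogeneous part of degree $l$ in $z$.

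\begin{lem}\label{lem:rec}
For $l\ge1$, the polynomials $U_l:=x^{(2l-1)\rho}U^{(l)}$ and $V_l:=x^{(2l-1)\rho}V^{(l)}$ are pole-free. They satisfy
\begin{equation}\label{eq:rec}
U_l=bR_l\rem u,\qquad V_l=aR_l\rem v,\qquad R_l:=x^{(2l-2)\rho}\,T^{(l)}-\sum_{0<i<l}U_iV_{l-i}.
\end{equation}
\end{lem}

\begin{proof}
The part of degree $l$ of $T=UV$ reads $U^{(l)}v+V^{(l)}u=x^{-(2l-2)\rho}R_l$. Multiply by $b$ and reduce modulo $u$. As $\deg_yU^{(l)}<\deg u$, this gives the formula for $U_l$. The formula for $V_l$ is symmetric. Both are pole-free by induction.
\end{proof}

The recursion \eqref{eq:rec} uses ring operations only, so it can be run modulo any power of $x$.

\subsection{Main subroutines}

\begin{prop}\label{prop:classes}
Let $F\in\K[x,y,z]$ be prepared, with $s=1$. Given the irreducible factors $f_j$ to precision $O(d^5)$, one can compute the classes in $O(d^{11})$ operations.
\end{prop}

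\begin{proof}
Let $N=4d^3$. Apply Lemma~\ref{lem:rec} with $u=f_j$ and $v=f/f_j$, so that $2\rho\le\delta\le d^2$. The part of degree $l$ of $V\partial_yU$ has a pole of order at most $2l\rho$. For $l<N$, its polar part is determined by $u,v$ and the $U_i,V_i$ modulo $x^{Nd^2}$.

A division-free determinant algorithm gives $a$ and $b$ to this precision in $\Ot(d^9)$ operations. With relaxed multiplication \cite{Ho02}, the first $N$ steps of \eqref{eq:rec} cost $\Ot(N)$ operations on polynomials of size $O(d^6)$. So each $j$ costs $\Ot(d^9)$.

The system (i) has $O(d^9)$ equations and at most $d$ unknowns. Gaussian elimination solves it in $O(d^{11})$ operations. By Theorem~\ref{thm:recomb}, the reduced echelon basis of its solutions consists of the indicator vectors of the classes.
\end{proof}

\paragraph{Roots.}
Let $e$ be invertible in a ring, and suppose that a monic polynomial over this ring is the $e$-th power of a monic polynomial. The latter is unique: it is the $e$-th approximate root. Newton iteration on the reciprocal polynomial computes it with no division except by $e$; see \cite[Section 5.3]{PW19}.

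\paragraph{Square-free part.}
Suppose that $\Delta(\alpha,\beta)\ne0$, and let $T=F(x\alpha+y\beta+z\gamma)$, made monic in $y$. Write $T=\prod_eT_e^e$, where $\prod_eT_e$ is $Q(x\alpha+y\beta+z\gamma)$ up to a constant. By Lemma~\ref{lem:prepare}, the $T_e(1,y,0)$ form the square-free decomposition of $T(1,y,0)$. Hensel lifting modulo $(x-1,z)^{d+1}$ then gives the $T_e^e$ exactly. Approximate roots and $p$-th roots give the $T_e$. The cost is well within $O(d^{11})$.

\subsection{The main algorithm. Proof of Theorem~\ref{thm:main}}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm} \texttt{FormalFactors}$(F)$

\textbf{Input:} a black box for $F\in\K[X]$ of degree $d$.

\textbf{Output:} the order and the multiplicity of each formal factor of $F$.
\begin{enumerate}
\item Draw $\alpha,\beta,\gamma\in\Sc^n$.
\item Interpolate $T=F(x\alpha+y\beta+z\gamma)$ and make it monic in $y$.
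\item Compute the square-free part $\prod_eT_e$ of $T$.
\item Factor $T(x,y,0)$ in $\K[[x]][y]$. Let $f_1,\ldots,f_r$ be its distinct factors.
\item Compute the classes of $\prod_eT_e$ by Proposition~\ref{prop:classes}.
\item For each class $J_i$ whose factors vanish at the origin, let $g_i=\prod_{j\in J_i}f_j$. Return $\deg_yg_i$ and the common multiplicity $e_i$ of these $f_j$.
\end{enumerate}
The algorithm stops with a failure if a step cannot be carried out.
\end{minipage}}
\end{center}

\paragraph{Proof of the first part.}
By the proof of Theorem~\ref{thm:bertini}, with probability at least $3/4$ we have $\Delta(\alpha,\beta)\ne0$ and step~5 finds the classes of $\tilde Q$. Assume that this is so. By Lemma~\ref{lem:classes}, step~6 runs over the Weierstrass polynomials $P_i$ of the $\tilde G_i$, and $P_i(x,y,0)=g_i$. The multiplicities are correct because $\tilde Q(x,y,0)$ is separable. The initial form of $G_i$ does not vanish at $\beta$, so $\deg_yg_i=\ord G_i$.

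Step~2 evaluates $F$ at $(d+1)^3$ points, each formed in $O(n)$ operations. The rest costs $O(d^{11})$, apart from step~4.

\paragraph{Proof of the second part.}
We may normalise the factors by $G_i=P_i(0,0,X)$. This choice does not depend on $\sigma$. Apply Lemma~\ref{lem:rec} to $\tilde F$, made monic, with $u=g_i^{e_i}$. Then $\rho\le d^4$, and $U=P_i^{e_i}$ by uniqueness of the lifting.

The coefficients of the $\tilde F^{(l)}$ with respect to $x$ and $y$ are polynomials in $z$. Interpolating $F(\lambda z+x\alpha+y\beta)$ in $(\lambda,x,y)$ computes all of them by a circuit of size $(\ell+n)d^{O(1)}$. Now run \eqref{eq:rec} modulo $x^{2\sigma\rho+1}$ for $l<\sigma$. The coefficients of $u,v,a,b$ are constants of the circuit, so this adds $(d\sigma)^{O(1)}$ gates.

The coefficient of $x^{(2l-1)\rho}$ in $U_l$ is $U^{(l)}(0,y,z)$. We thus obtain $P_i(0,y,z)^{e_i}$ modulo $(z)^\sigma$. Its approximate root of order $e_i/p_i$ is $P_i(0,y,z)^{p_i}$ modulo $(z)^\sigma$. Its constant coefficient in $y$ is congruent to $G_i(z)^{p_i}$. Finally, splitting each gate into homogeneous parts removes the terms of degree at least $\sigma$, and multiplies the size by $O(\sigma^2)$.\hfill$\square$

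\subsection{Further comments}\label{ssec:comments}

\paragraph{Multiplicities divisible by $p$.}
We have $G_i^{p_i}\bmod\m^{p_i\sigma}=(G_i\bmod\m^\sigma)^{p_i}$. So the truncations of $G_i$ itself can always be evaluated, at the price of a root extraction.

\paragraph{Small fields.}
Let $\K$ be finite. Choose a prime $q=O(d)$ with $q>d$ and $2^q\ge16d^4$, and let $\K'$ be the extension of degree $q$.

\begin{lem}\label{lem:small}
The $G_i$ remain irreducible and pairwise non-associate in $\K'[[X]]$.
\end{lem}

\begin{proof}
The extension $\K[[X]]\subset\K'[[X]]$ is \'etale and Galois, of prime degree $q$. So $G_1\cdots G_t$ stays square-free, and the Galois group permutes the prime factors of each $G_i$ transitively. Their number is $1$ or $q$, and it is at most $\ord G_i\le d<q$.
\end{proof}

We may therefore run the algorithm over $\K'$, provided that the black box accepts points with coordinates in $\K'$. A circuit always does. The output series are then of the form $\varepsilon_iG_i^{p_i}$, with $\varepsilon_i$ a unit of $\K'[[X]]$. In a $\K$-basis of $\K'$, some coordinate of $\varepsilon_i$ is a unit. The corresponding coordinate of the output is associate to $G_i^{p_i}$ over $\K$. It is recognised by its order, using a randomised identity test.

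\paragraph{Bit complexity.}

\begin{cor}
Over a finite field $\K$, both tasks of Theorem~\ref{thm:main} take randomised time polynomial in $n,d,\ell,\sigma$ and $\log|\K|$. For $F\in\mathbb Z[X]$ with coefficients of bit size at most $h$, they take randomised time polynomial in $n,d,\ell,\sigma$ and $h$. Evaluations of $F$ are counted as oracle calls.
\end{cor}

\begin{proof}
Step~4 takes time polynomial in its input size and in the precision, by \cite{BNS13} and \cite{Ch89}. This settles the case of finite fields.

Over $\Q$, take $\Sc=\{1,\ldots,16d^4\}$. Then $T$ has coefficients of polynomial size, and we only have to control the growth in \eqref{eq:rec}. Consider the coefficients of $T$ and the matrices of the maps $R\mapsto bR\rem u$ and $R\mapsto aR\rem v$, at the working precision. They have a common denominator $D$, and $1$-norms bounded by some $C\ge1$, with $\log D$ and $\log C$ polynomially bounded. By induction, the denominators of $U_l$ and $V_l$ divide $D^{3l-1}$. Comparison with the Catalan recursion bounds their $1$-norms by $(4C)^{O(l)}$. So all numbers have polynomial size.
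\end{proof}

\section{Finite determinacy. Proof of Theorem~\ref{thm:det}}\label{sec:det}

\subsection{The upper bound}

If $U$ or $V$ is a unit, we keep it and divide $F$ by it. So assume that neither is a unit, and let $m=\ord F\le d$. As $N>m$, we have $\ord U+\ord V=m$. Put $N_1=N-m+1$ and $N_2=N_1-\lfloor d(d-1)/2\rfloor$. It is enough to prove the following claim:
\begin{equation}\label{eq:claim}
\text{$F$ has a divisor $U'\in\K[[X]]$ with $U'\equiv U\bmod\m^{N_2}$.}
\end{equation}
Indeed, with $V'=F/U'$ we get
\[
U'(V'-V)=(F-UV)+(U-U')V\in\m^{N_2}.
\]
As $\ord U'\le m-1$, this gives $V'\equiv V\bmod\m^{N_2-m+1}$. We conclude because $2(d-1)+d(d-1)/2\le d^2$.

\paragraph{Reductions.}
If $\K$ is finite, it suffices to prove \eqref{eq:claim} over $\K'$. Indeed, by Lemma~\ref{lem:small}, the divisor found there is $\varepsilon'U''$, where $\varepsilon'$ is a unit and $U''\in\K[[X]]$ divides $F$. Apply a $\K$-linear projection $\K'\to\K$ to its coefficients. We get a multiple of $U''$ that is congruent to $U$. It has the same order as $U''$, so it is associate to $U''$.

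We can thus choose $\alpha,\beta$ as in Lemma~\ref{lem:prepare}. We replace $F,U,V$ by $\tilde F,\tilde U,\tilde V$, since we can set $x=y=0$ at the end. After scaling, $F$ is prepared and $F(0,y,0)$ has order $m$.

Let $F_0,U_0,V_0\in\A[y]$ be the Weierstrass polynomials of $F,U,V$. Their degrees are $m$, $\ord U$ and $\ord V$. The polynomial $U_0V_0-F_0$ has degree less than $m$ in $y$ and lies in $(F_0)+\m^N$. The initial form of $F_0$ is monic of degree $m$ in $y$, so it cannot divide the initial form of this polynomial. Hence $U_0V_0-F_0\in\m^N$. Writing $\n=(x,z)\subset\A$, we obtain
\begin{equation}\label{eq:weier}
F_0\equiv U_0V_0\bmod\n^{N_1}\A[y].
\end{equation}

\paragraph{The plane section.}
Let $f_0,u,v$ be the restrictions of $F_0,U_0,V_0$ to $z=0$, and let $\rho=\val\Res_y(u,v)$. As $N_1>\delta$, the discriminants of $uv$ and $f_0$ have the same valuation. So $2\rho\le\delta<N_1$. The resultant form of Hensel's lemma then gives $f_0=u^*v^*$, with $u^*,v^*$ monic and congruent to $u,v$ modulo $x^{N_1-\rho}$. Note that $N_1-\rho\ge N_2>\delta$.

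Let $U^*\in\B[y]$ be the Hensel lifting of the factor $u^*$ of $f$. We show that it is pole-free. Put $H=V\partial_yU$. Modulo $\m^{N-1}$, we have
\[
H-w\equiv-U\partial_yV,\qquad H(H-w)\equiv-F\,\partial_yU\,\partial_yV .
\]
Work over $\overline\K$. On a branch of $v^*$, the series $V$ has order greater than $\delta$, so this branch has colour $0$ by \eqref{eq:nuw}. In the same way, every branch of $u^*$ has colour $1$.

Let $\gamma\in\overline\K{}^n$. Since $N-1>4d(d-1)^2$, Proposition~\ref{prop:key} applies to $F(x,y,\gamma z)$. It shows that no irreducible factor has branches of both colours. So $u^*$ is the restriction of a product of irreducible factors, and $U^*(x,y,\gamma z)$ is pole-free. This holds for all $\gamma$, hence $U^*\in\A[y]$. It is a Weierstrass polynomial dividing $F_0$, of the same degree as $U_0$.

\paragraph{Closeness.}
Let $\Theta=\Res_y(U^*,V_0)\in\A$. Its restriction to $z=0$ is $\Res_y(u^*,v)$, which has valuation $\rho$. So $\ord\Theta\le\rho$. As $\Theta$ lies in the ideal $(U^*,V_0)$, relation \eqref{eq:weier} gives
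\[
\Theta\,U_0\in(U^*)+\n^{N_1}\A[y].
\]
Taking remainders by $U^*$, we find $\Theta\,(U_0-U^*)\in\n^{N_1}\A[y]$. Hence $U_0\equiv U^*\bmod\n^{N_1-\rho}\A[y]$. The divisor $U'=(U/U_0)\,U^*$ satisfies \eqref{eq:claim}.\hfill$\square$

\subsection{The lower bound}

Let $d=2k$ with $k\ge2$, and consider
\[
F=y^{2k}+uv,\qquad u=y-x^k,\qquad v=x-z^k .
\]
This polynomial is prepared, hence square-free, in every characteristic. Indeed, $\partial_yf=x+2ky^{2k-1}$ is irreducible and does not divide $f=y^{2k}+xy-x^{k+1}$.

The series $u,v,z$ generate $\m$. We have $y=\zeta+\eta$, with $\zeta=z^{k^2}$ and $\eta\in(u,v)$. Expanding $y^{2k}$ gives
\[
F=(uv+\theta\eta^2)+2k\,\zeta^{2k-1}\eta+\zeta^{2k}\qquad\text{with }\theta\in\m .
\]
The bracket is a quadratic form in $u,v$ whose coefficients reduce modulo $\m$ to those of $uv$. By Hensel's lemma, it equals $u'v'$ with $(u',v')=(u,v)$. Write $2k\eta=au'+bv'$, and put $U=u'+b\zeta^{2k-1}$ and $V=v'+a\zeta^{2k-1}$. Then
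\[
F=UV+\zeta^{2k}\bigl(1-ab\,\zeta^{2k-2}\bigr)=UV+\varepsilon\,z^{d^3/4},
\]
where $\varepsilon$ is a unit and $U,V,z$ generate $\m$.

So $F/\varepsilon$ takes the form $X_1X_2+X_3^{d^3/4}$ in suitable formal coordinates. This singularity is isolated, whereas a reducible surface germ in three-space is singular along a curve. Hence $F$ is formally irreducible, although $F\equiv UV\bmod\m^{d^3/4}$. Adjoining variables preserves both properties. This completes the proof of Theorem~\ref{thm:det}.\hfill$\square$

\medskip
The same example shows that the precision in Theorem~\ref{thm:recomb} is optimal up to a factor $16$. By uniqueness of Weierstrass preparation over $\A/(z^{d^3/4})$, we have $F\equiv U_0V_0\bmod z^{d^3/4}$. The Hensel liftings of the restrictions of $U_0$ and $V_0$ are therefore pole-free up to that order. So $\mu=(1,0)$ satisfies (i) with $N=d^3/4$, but not (iii).

\end{document}
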